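# An elementary proof of Ruzsa's conjecture for two singular directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delaygue proved Ruzsa's conjecture on congruence-preserving sequences when the generating series has at most two singular directions. We give a short, self-contained proof. It uses no rationality criterion, no potential theory and no prime number theorem. The two main simplifications are that a certain Hankel matrix is triangular modulo a suitable prime, and that a Chebyshev polynomial stays small when its interval is bent at the midpoint.

## 1. Introduction

A sequence of integers $(a_n)_{n\ge0}$ is a *primary pseudo-polynomial* if
$$a_{n+p}\equiv a_n \pmod p\qquad\text{for all } n\ge 0\text{ and all primes } p .$$
It is a *polynomial sequence* if there is $A\in\mathbb Q[X]$ with $a_n=A(n)$ for all $n\ge 0$. Rational coefficients must be allowed, as the primary pseudo-polynomial $n^2(n-1)^2/2$ shows.

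Ruzsa's conjecture, in its stronger form with prime moduli only, says that a primary pseudo-polynomial with $\limsup|a_n|^{1/n}<e$ is a polynomial sequence. Hall [5] and Ruzsa [10] proved the original conjecture with $e-1$ in place of $e$. Perelli and Zannier [7] reached $e^{0.66}$, and Zannier [11] reached $e^{0.75}$. Delaygue [2, Theorem 1.1] obtained the conjectured constant $e$ when $f(x)=\sum a_nx^n$ has at most two singular directions.

A direction is *singular* if the analytic continuation of $f$ from $0$ along the ray in that direction meets a singularity. Thus "at most two singular directions" means that $f$ extends holomorphically from its disc of convergence to the plane slit along at most two radial half-lines. The wording in [2] does not specify a branch of $f$, but the proof of Lemma 2.1 there begins by restating the hypothesis in exactly this form.

We prove the following statement. It contains Delaygue's theorem because $e<2\sqrt2$.

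**Theorem.** *Let $(a_n)_{n\ge0}$ be a primary pseudo-polynomial with $\limsup|a_n|^{1/n}<2\sqrt2$. If its generating series has at most two singular directions, then $(a_n)_{n\ge 0}$ is a polynomial sequence.*

### What is new

The contribution is the proof. The only earlier proof I know is that of [2]. It shows that almost all Hankel determinants of $f$ vanish, deduces that $f$ is rational, and then deduces that $(a_n)$ is polynomial. We keep Delaygue's idea of comparing the size of Hankel determinants with their divisibility, but need none of the outside theorems on which that proof rests.

| Used in [2] | Used here |
|---|---|
| Kronecker's rationality criterion, and Zannier's theorem on algebraic generating series [11] | One reduction modulo a prime (Step 1) |
| The prime number theorem | Chebyshev's binomial estimate (Step 2) |
| Dubinin's symmetrization theorem [4] | The triangle inequality (Step 3) |
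| Transfinite diameter and Pólya's inequality [8] | Cauchy's formula for powers of one explicit polynomial (Step 4) |
| The Perelli–Zannier $D$-finiteness theorem [7] | Not needed |

The main new steps are Steps 1 and 3. Both have relatives elsewhere. Reduction modulo a prime has been used to prove that other Hankel determinants are nonzero, for example in [6]. Step 3 is an explicit instance of the principle that contractions do not increase capacity [9, §5.3].

The divisibility facts in Steps 1 and 2 come from [5], [3] and [2], and the change of basis in Step 4 goes back to Carlson [1] and Pólya [8]. All of these are proved below.

## 2. Proof of the theorem

Let $L:\mathbb C[z]\to\mathbb C$ be the linear map with $L(z^n)=a_n$. Put
$$b_n=L\big((z-1)^n\big)\in\mathbb Z,\qquad D_n=\det\,(b_{j+k})_{0\le j,k\le n}\in\mathbb Z .$$
Suppose that $(a_n)$ is not a polynomial sequence. Expanding $z^n=(1+(z-1))^n$ gives $a_n=\sum_k\binom nk b_k$, so infinitely many $b_k$ are nonzero.

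### Step 1. Infinitely many $D_n$ are nonzero

Let $p$ be a prime. By hypothesis, $L$ maps $(z^p-1)\mathbb Z[z]$ into $p\mathbb Z$. Since $(z-1)^p\equiv z^p-1\pmod p$, it follows that
$$p\mid b_n\qquad\text{for all } n\ge p. \tag{1}$$

Take any $m$ with $b_m\ne0$, and a prime $p\nmid b_m$. By (1) there is a largest index $n$ with $p\nmid b_n$, and $n\ge m$. Modulo $p$, the matrix $(b_{j+k})_{0\le j,k\le n}$ has $b_n$ all along its antidiagonal and zeros below it. Hence
$$D_n\equiv\pm\, b_n^{\,n+1}\not\equiv0\pmod p .$$
Since $m$ can be arbitrarily large, $D_n\neq0$ for infinitely many $n$.

### Step 2. A nonzero $D_n$ is large

Let $P_n$ be the product of the primes $p\le n$. By (1), row $j$ of the matrix is divisible by $P_j$. So $P_0P_1\cdots P_n$ divides $D_n$.

For $n\ge1$ and $0\le k\le n$, Legendre's formula shows that every prime power dividing $\binom nk$ is at most $n$. Separating the primes up to $\sqrt n$ from the others gives $\binom nk\le n^{\sqrt n}P_n$. Summing over $k$ gives $2^n\le (n+1)\,n^{\sqrt n}P_n$, so $P_n\ge2^{\,n-o(n)}$. With Step 1, this yields
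$$\limsup_{n\to\infty}|D_n|^{1/n^2}\ \ge\ \sqrt2 . \tag{2}$$

### Step 3. A bent Chebyshev polynomial

Fix $R$ and $c$ with $\limsup|a_n|^{1/n}<R<2c<2\sqrt2$. By the hypothesis on singular directions, there are $u,v\in\mathbb C$ of modulus $1$, possibly equal, such that
$$F(z)=\frac1z\,f\Big(\frac1z\Big)=\sum_{n\ge0}a_nz^{-n-1}$$
extends holomorphically from $|z|>R$ to the complement of
$$K=[0,Ru]\cup[0,Rv].$$

Fix an even integer $d\ge2$ with $2(R/2)^d<c^d$. Let $T$ be the monic Chebyshev polynomial of degree $d$ for $[-R,R]$, defined by $T(R\cos\theta)=2(R/2)^d\cos d\theta$. Its zeros are $\pm t_1,\dots,\pm t_{d/2}$, with all $t_j>0$. Move these zeros onto the two arms of $K$ by setting
$$q(z)=\prod_{j=1}^{d/2}(z-t_ju)(z-t_jv).$$

Let $z\in K$ and $t=|z|$. One of the numbers $|z-t_ju|$ and $|z-t_jv|$ equals $|t-t_j|$. The other is at most $t+t_j$, by the triangle inequality. Therefore
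$$|q(z)|\le|T(t)|\le 2(R/2)^d<c^d\qquad(z\in K). \tag{3}$$

### Step 4. Every $D_n$ is small

Let $\Gamma$ be the positively oriented boundary of the $\varepsilon$-neighbourhood of $K$. By (3), we can fix $\varepsilon>0$ so small that $|q|\le c^d$ on $\Gamma$. Deforming $\Gamma$ into a large circle and integrating term by term gives
$$L(Q)=\frac1{2\pi i}\oint_\Gamma Q(z)F(z)\,dz\qquad(Q\in\mathbb C[z]). \tag{4}$$

For $j=sd+r$ with $0\le r<d$, put $Q_j(z)=z^rq(z)^s$. This polynomial is monic of degree $j$, and $|Q_j|\le Bc^{\,j}$ on $\Gamma$, with $B$ independent of $j$. By (4), there is a constant $C$ such that
$$|L(Q_jQ_k)|\le C\,c^{\,j+k}\qquad\text{for all } j,k\ge0 .$$

By definition, $D_n$ is the determinant of the bilinear form $(G,H)\mapsto L(GH)$ in the basis $1,\,z-1,\dots,(z-1)^n$. The change to the basis $Q_0,\dots,Q_n$ is triangular with ones on the diagonal, so it preserves this determinant. Expanding the determinant over permutations, we get
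$$|D_n|=\Big|\det\big(L(Q_jQ_k)\big)_{0\le j,k\le n}\Big|\le (n+1)!\;C^{\,n+1}c^{\,n(n+1)} .$$
Hence $\limsup|D_n|^{1/n^2}\le c<\sqrt2$, which contradicts (2). $\qquad\blacksquare$

**Remark.** The prime number theorem gives $P_n=e^{\,n+o(n)}$. Using this in Step 2 replaces $\sqrt2$ by $\sqrt e$ throughout, so the theorem also holds with $2\sqrt e$ in place of $2\sqrt2$. That constant is implicit in the estimates of [2].
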